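\documentclass[onecolumn,eqsecnum,10pt,amsmath,amssymb]{revtex4}

\begin{document}

\title{Exact P-V criticality and non-standard critical exponents of charged black holes in Einstein-Horndeski gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Charged anti-de Sitter (AdS) black holes in Einstein-Horndeski gravity resemble a van der Waals fluid, but their critical points have been located mostly numerically and only mean field exponents have been reported. We determine their phase structure at fixed charge analytically. We treat every dimension $D\geq4$, all three horizon topologies, both proposed pressures, and both the Hawking and the graviton temperature. With the Hawking temperature, criticality also occurs for $P=-\Lambda/8\pi$, where it had been reported to be absent. With the graviton temperature, all critical points lie on an explicit rational curve. If the pressure is fixed by the AdS radius, spherical black holes have zero, one or two critical points, and the two merge into an isolated one with $\gamma=2$. Hyperbolic black holes admit a phase transition if and only if $D\geq6$. For each temperature and in every dimension there is a critical point at which the volume jump has exponent $\beta=3/4$. In four dimensions the graviton temperature gives $(\alpha,\beta,\gamma,\delta)=(2/3,3/4,0,1)$ at this point, so that the heat capacity at constant volume diverges.

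PACS number: 04.70.Dy, 04.50.Kd, 05.70.Jk
\end{abstract}
\keywords{P-V criticality; Einstein-Horndeski gravity; isolated critical point; critical exponents}

\maketitle

\section{Introduction}

A black hole has a temperature and an entropy~\cite{Bardeen}, and in AdS spacetime it can also change phase. The first example was found by Hawking and Page~\cite{HP}. At fixed charge, small and large Reissner-Nordstr\"om-AdS (RN-AdS) black holes coexist along a line that ends in a critical point~\cite{Chamblin}. When the cosmological constant is read as a pressure and the mass as an enthalpy~\cite{Kastor}, this point has the van der Waals exponents $(\alpha,\beta,\gamma,\delta)=(0,1/2,1,3)$~\cite{KM}. These values follow from a generic Taylor expansion~\cite{Majhi}, so exceptions are rare. The best known exception is the set $(0,1,2,3)$, found in Lovelock gravity~\cite{Lovelock} and for black holes with a quantum anomaly~\cite{Anomaly}.

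Horndeski gravity~\cite{Horn} contains a model in which a scalar has a kinetic coupling $\zeta$ to the metric and $\eta$ to the Einstein tensor. This model has exact neutral~\cite{Neutral} and charged~\cite{Cisterna} black holes, whose AdS radius is set by $\zeta/\eta$ rather than by $\Lambda$. After the thermodynamic studies~\cite{Feng1,Feng2,Miao}, Hu, Zeng, Jiang and Zhang~\cite{Hu} proposed $\zeta/8\pi\eta$ as the pressure. In four dimensions they obtained a critical point with mean field exponents, analytically for $\Lambda=0$ and numerically for two examples with $\Lambda\neq0$. They found none for $P=-\Lambda/8\pi$. They left open whether the general critical point can be found analytically, and asked about exponents beyond the mean field values.

The temperature of these black holes has been debated since. Feng, Liu, L\"u and Pope~\cite{Feng2} had shown that the Hawking temperature is not an integrating factor for the first law once the charge varies. Hajian, Liberati, Sheikh-Jabbari and Vahidinia~\cite{Hajian} restored the usual first law, with the area entropy, by using a temperature associated with gravitons. Minamitsuji and Maeda~\cite{Maeda} have argued for keeping the Hawking temperature. The work closest to ours after Ref.~\cite{Hu} is that of Stetsko~\cite{Stetsko1,Stetsko2}, who studied the extended phase space in arbitrary dimension. With an effective surface gravity, and allowing also a Yang-Mills field, Ref.~\cite{Stetsko2} finds swallowtails and again mean field exponents, and leaves the general critical values to numerical study.

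Here we answer both questions of Ref.~\cite{Hu}, for both temperatures. We obtain all critical points in closed form and give necessary and sufficient conditions for a first order transition. The exact results reveal three features which, to our knowledge, are new for these black holes: a coexistence line with two critical ends that shrinks to an isolated point, transitions of hyperbolic black holes precisely for $D\geq6$, and critical points with $\beta=3/4$.

Section II presents the solutions and their first law. Section III derives the phase structure, and section IV the critical exponents. Section V checks the reality of the scalar field and discusses the scope of the results. Two calculations are given in the appendices.

\section{Thermodynamics of static black hole solutions in $D$ dimensions}

Let $D=n+2$ with $n\geq2$. The action is
\begin{equation}
I=\frac{1}{16\pi}\int d^Dx\sqrt{-g}\Big[R-2\Lambda-\frac12(\zeta g_{\mu\nu}-\eta G_{\mu\nu})\nabla^\mu\phi\nabla^\nu\phi-\frac14F_{\mu\nu}F^{\mu\nu}\Big],
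\end{equation}
and the static ansatz is
\begin{equation}
ds^2=-h\,dt^2+\frac{N^2}{h}dr^2+r^2d\Sigma_k^2,\qquad \phi=\phi(r),\qquad A=\Psi(r)dt,
\end{equation}
where $d\Sigma_k^2$ has constant curvature $k=1,0,-1$ and volume $\Omega$. We take $\Pi\equiv\zeta/\eta>0$ and a charge parameter $q\neq0$, and define
\begin{equation}
\nu=\frac{n(n-1)}{2},\qquad x=\frac{\Pi r^2}{\nu},\qquad b=\frac{\Pi-\Lambda}{2\Pi},\qquad c=\frac{q^2\Pi^{n-1}}{8\nu^n},\qquad w=k+bx-cx^{1-n}. \label{vars}
\end{equation}
In these variables the known hairy solution~\cite{Cisterna,Feng2,Stetsko1} reads
\begin{equation}
Z\equiv1+\frac{\eta}{4}(\nabla\phi)^2=\frac{w}{k+x},\qquad N=\frac Zb,\qquad \frac{d\Psi}{dr}=\frac{qN}{r^n},\qquad \frac{d}{dr}\big(r^{n-1}h\big)=(n-1)r^{n-2}(k+x)N^2. \label{sol}
\end{equation}
Time is normalized so that $N\to1$ at infinity. For $n=2$ and $k=1$ this is the solution studied in Ref.~\cite{Hu}.

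We require $0<Z<\infty$ on and outside the horizon $r_h$. The metric is singular at zeros and poles of $Z$, and $Z<0$ would make the graviton temperature negative. For a non-extremal black hole the requirement amounts to
\begin{equation}
b>0,\qquad w(r_h)>0,\qquad k+x(r_h)>0. \label{domain}
\end{equation}
Both $w$ and $k+x$ increase with $r$, so the allowed $r_h$ form a half-line, and (\ref{sol}) gives $h>0$ for $r>r_h$. The metric does not depend on the sign of $\eta$ at fixed $\Pi$. That sign decides whether $\phi$ is real, and we return to it in section V.

The energy is $n\Omega b/16\pi$ times the coefficient of $-r^{1-n}$ in $h$, that is,
\begin{equation}
E=\frac{\Omega\nu}{8\pi b}\int^{r_h}\frac{r^{n-2}w^2}{k+x}\,dr. \label{E}
\end{equation}
The primitive is the one with no constant term at large $r$, with any logarithm written as $\ln x$. In four dimensions this is the mass of Ref.~\cite{Feng2}. From now on $x$, $w$ and $Z$ denote horizon values, except under an integral. The Hawking temperature $T_H$, the graviton temperature $T$~\cite{Hajian} and the area entropy $S$ are
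\begin{equation}
T_H=\frac{(n-1)w}{4\pi b\,r_h},\qquad T=ZT_H=\frac{(n-1)w^2}{4\pi b\,r_h(k+x)},\qquad S=\frac{\Omega r_h^n}{4}. \label{T}
\end{equation}
Differentiating (\ref{E}) gives
\begin{equation}
dE=TdS+\Phi\,dQ+V_AdP_A+V_BdP_B,\qquad P_A=-\frac{\Lambda}{8\pi},\qquad P_B=\frac{\zeta}{8\pi\eta},
\end{equation}
with $Q=\Omega q/16\pi$ and $\Phi=\Psi(\infty)-\Psi(r_h)$. This equation defines the volumes. We always fix $Q$ and one of the two pressures, and write $(P,V)$ for the other pressure and its volume.

At fixed $Q$ one can also work with $T_H$. As in Refs.~\cite{Feng1,Maeda}, the entropy is then $S_H=\int Z\,dS$, integrated at fixed couplings, and $dE=T_HdS_H+V_HdP$. The integration constant in $S_H$ affects neither the coexistence curve nor the jumps $\Delta S_H$ and $\Delta V_H$ across it. The next paragraph applies to both pairs $(T,S)$ and $(T_H,S_H)$.

The equilibrium state is the black hole (\ref{sol}) with the least Gibbs energy $G=E-TS$. Two black holes with the same pressure and the same temperature $T_*$ satisfy
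\begin{equation}
G_2-G_1=\int_{S_1}^{S_2}(T-T_*)\,dS. \label{Maxwell}
\end{equation}
Hence there is no transition if $T(r_h)$ is increasing, or first decreasing and then increasing. Suppose instead that $T$ runs from $0$ to $\infty$ through one maximum and one minimum. The middle branch then never has the least $G$. The difference $G_l-G_s$ between the large and small branches has derivative $S_s-S_l<0$ with respect to $T_*$. By (\ref{Maxwell}) it is positive at the minimum of $T$ and negative at the maximum. So there is exactly one first order transition. We define a critical point by
\begin{equation}
\partial_{r_h}T=\partial_{r_h}^2T=0,\qquad \partial_{r_h}^3T>0 \label{crit}
\end{equation}
at fixed $P$. This is the usual inflection point of $P(r_h,T)$ when $\partial_PT\neq0$, and it remains meaningful when $\partial_PT=0$.

\section{P-V criticality in the extended phase space}

\subsection{Exact critical point with the Hawking temperature}

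Put $u=\Pi-\Lambda=8\pi(P_A+P_B)$. From (\ref{T}),
\begin{equation}
w\,r_h\partial_{r_h}\ln T_H=\frac{ur_h^2}{2\nu}+\frac{(2n-1)q^2}{8\nu\,r_h^{2n-2}}-k. \label{dTH}
\end{equation}
For $k\leq0$ this is positive, so there is no transition. For $k=1$ it is strictly convex in $r_h$, diverges at both ends and increases with $u$. At any of its zeros $w=2bx+2(n-1)cx^{1-n}>0$, so (\ref{domain}) holds. Solving for a double zero, we obtain
\begin{equation}
r_c^{2n-2}=\frac{(2n-1)q^2}{4(n-1)},\qquad u_c=\frac{(n-1)^2}{r_c^2},\qquad T_{Hc}=\frac{2\Pi r_c}{(2n-1)\pi}. \label{critH}
\end{equation}
\emph{There is exactly one first order transition if $0<\Pi-\Lambda<u_c$, and none otherwise.}

In four dimensions $r_c=\sqrt3|q|/2$ and $u_c=4/(3q^2)$. The pressure $P_B$ therefore has a critical value $(\Lambda+u_c)/8\pi$ if and only if $\Lambda q^2>-4/3$. For $q=0.3$ and $\Lambda=-0.3,\,0.3$, Eq.~(\ref{critH}) gives $P_c\approx0.5775,\,0.6014$ and $T_{Hc}\approx0.8002,\,0.8333$. These are the numerical values of Ref.~\cite{Hu}. The bound also explains why no critical point was seen there for $q=5$, $\Lambda=-0.3$.

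Since only the sum of the pressures enters (\ref{dTH}), $P_A$ has a critical value too, namely $(u_c-\Pi)/8\pi$. This corrects the opposite conclusion of Ref.~\cite{Hu}. For the parameters $q=1$, $\Pi=0.14$ used there, the critical temperature is $T_{Hc}\approx0.026$, whereas the plotted isotherms have $T_H\geq0.15$.

\subsection{P-V criticality with the graviton temperature and $P=-\frac{\Lambda}{8\pi}$}

For the graviton temperature, $r_h\partial_{r_h}\ln T=H/[w(k+x)]$ with
\begin{align}
H&=4(k+x)\big[bx+(n-1)cx^{1-n}\big]-(k+3x)w\nonumber\\
&=bx(x+3k)+cx^{1-n}\big[(4n-1)x+(4n-3)k\big]-k(k+3x). \label{H}
\end{align}
The first line shows that every zero of $H$ with $k+x>0$ has $w>0$, and so belongs to a black hole. The second line is linear in $b$. For $k=\pm1$ we write
\begin{equation}
H=x(x+3k)\big[b-\mathcal B(x)\big],\qquad
\mathcal B(x)=\frac{1+3kx-cx^{1-n}[(4n-1)x+(4n-3)k]}{x(x+3k)}, \label{B}
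\end{equation}
and introduce three quadratics,
\begin{align}
U_0&=3x^2+2kx+3,\nonumber\\
U_1&=(4n-1)x^2+2(8n-7)kx+3(4n-3),\\
U_2&=3(4n-1)x^2+2(8n-1)kx+4n-3.\nonumber
\end{align}
Direct differentiation gives
\begin{equation}
\mathcal B'(x)=\frac{ncx^{1-n}U_1-kU_0}{x^2(x+3k)^2}. \label{dB}
\end{equation}
The two equalities in (\ref{crit}) say that $\mathcal B'=0$ and $b=\mathcal B$. They are solved by the rational curve
\begin{equation}
c_*(x)=\frac{kx^{n-1}U_0}{nU_1},\qquad b_*(x)=\frac{k(n-1)U_2}{nxU_1}, \label{curve}
\end{equation}
on which
\begin{equation}
w_*=\frac{16k(n-1)(x+k)^2}{U_1},\qquad T_c=\frac{64n(n-1)^2\,kx(x+k)^3}{\pi r_c\,U_1U_2},\qquad r_c=\sqrt{\frac{\nu x}{\Pi}}. \label{Tc}
\end{equation}

Now let $k=1$. Then $c_*'>0$. For $n\geq3$ this follows from $U_0'>0$ and $xU_1'/U_1<2\leq n-1$. For $n=2$ it follows from
\begin{equation}
2U_1^2\,c_*'=21x^4+108x^3+150x^2+60x+45 .
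\end{equation}
Since $c_*$ runs from $0$ to $\infty$, each $c$ determines a unique $x_*(c)$ with $c_*(x_*)=c$, and we may regard $b_*$ as a function of $c$. By (\ref{dB}), $\mathcal B$ rises from $-\infty$ to a nondegenerate maximum $b_*(c)$ at $x_*$ and then falls to $0$. Thus $H$ has exactly two simple zeros for $0<b<b_*$, a double zero for $b=b_*$, and none for $b>b_*$.

\emph{Spherical black holes therefore have exactly one first order transition if $0<b<b_*(c)$, and none otherwise.} In particular they have no triple point. Varying $P_A$ changes $b$ at fixed $c$, so there is always exactly one critical pressure, $P_{Ac}=\Pi(2b_*-1)/8\pi$.

\subsection{P-V criticality with the graviton temperature and $P=\frac{\zeta}{8\pi\eta}$}

We keep $k=1$. Varying $P_B$ changes both $b$ and $c\propto P_B^{n-1}$, while
\begin{equation}
\lambda\equiv\Lambda\Big(\frac{q^2}{8\nu^n}\Big)^{\frac1{n-1}}=(1-2b)\,c^{\frac1{n-1}}
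\end{equation}
stays fixed. With $\lambda_*(c)=(1-2b_*)c^{1/(n-1)}$ we have
\begin{equation}
b-b_*(c)=\tfrac12\,c^{-\frac1{n-1}}\big[\lambda_*(c)-\lambda\big], \label{bl}
\end{equation}
so a transition occurs exactly where $\lambda_*(c)<\lambda$. Because $b_*$ is the maximum of $\mathcal B$, we have $db_*/dc=\partial_c\mathcal B$. Using this and the identity
$(x+3)U_2-[(4n-1)x+4n-3]U_0=32nx(1+x)$, we find
\begin{equation}
\frac{d\lambda_*}{dc}=\frac{c^{\frac1{n-1}-1}}{n-1}\,\frac{K(x)}{(x+3)U_1}\bigg|_{x=x_*}, \label{dl}
\end{equation}
where
\begin{align}
K&=(x+3)U_1-64(n-1)(1+x)\nonumber\\
&=(4n-1)x^3+(28n-17)x^2+(13-4n)x+37-28n\nonumber\\
&=(x+3)U_0-4(n-1)(x+7)(1-x^2). \label{K}
\end{align}
The coefficients of $K$ change sign once. By Descartes' rule, $K$ has exactly one positive zero $x_1$, and it is simple. The last line gives $K(1/2)<0<K(1)$, so $1/2<x_1<1$.

It follows that $\lambda_*$ starts, as $c\to0$, from
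\begin{equation}
\lambda_0=-\frac{2(n-1)}{3n}\big[n(4n-3)\big]^{-\frac1{n-1}},
\end{equation}
falls to a nondegenerate minimum $\lambda_1$ at $x_*=x_1$, and then rises to $+\infty$. The complete list of phase diagrams is therefore the following.
\begin{enumerate}
\item For $\lambda\geq\lambda_0$ there is one critical point, and a first order transition at every allowed pressure below it.
\item For $\lambda_1<\lambda<\lambda_0$ there are two critical points, and a first order transition exactly at the pressures between them.
\item For $\lambda=\lambda_1$ there is one isolated critical point and no first order transition.
\item For $\lambda<\lambda_1$ there is no critical point and no transition.
\end{enumerate}
In four dimensions $\Lambda q^2=8\lambda$, and $x_1\approx0.6075$ solves $7x^3+39x^2+5x=19$. The two thresholds are $\Lambda q^2=-4/15$ and $\Lambda q^2\approx-0.357$.

\subsection{Planar and hyperbolic horizons}

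For $k=0$, Eq.~(\ref{H}) gives $H>0$, so there is no transition. For $k=-1$ we have $x>1$, and $H>0$ for $x\geq3$. On $1<x<3$ the sign of $H$ is that of $\mathcal B-b$, and the sign of $\mathcal B'$ is that of $U_0+ncx^{1-n}U_1$. Here $U_0>0$, while the discriminant of $U_1$ is
\begin{equation}
32\,(2n^2-8n+5).
\end{equation}
This is negative for $n=2,3$. In these dimensions $\mathcal B$ is increasing, so $H$ changes sign at most once, from negative to positive. There is no transition.

For $n\geq4$ the discriminant is positive. The vertex of $U_1$ lies in $(1,3)$, with $U_1(1)=4$ and $U_1(3)=24$. Hence $U_1<0$ on an interval $(x_-,x_+)\subset(1,3)$. Outside it $\mathcal B'>0$, and inside it $\mathcal B'$ has the sign of $c_*(x)-c$. With $\xi=\ln x$,
\begin{equation}
\ln c_*=n\xi+\ln(6\cosh\xi-2)-\ln(e^\xi-x_-)-\ln(x_+-e^\xi)+\text{const}.
\end{equation}
The last three nonconstant terms have positive second derivatives; for the first of them this uses $\cosh\xi<3$. So $c_*$ has a single minimum $c_{\min}$ and diverges at $x_\pm$.

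If $c\leq c_{\min}$, then $\mathcal B$ is again increasing and there is no transition. If $c>c_{\min}$, then $\mathcal B$ rises, falls and rises, with a nondegenerate local minimum at some $x_2$. At $b=\mathcal B(x_2)$ all conditions (\ref{crit}) hold. For slightly larger $b$ the temperature has a maximum and a minimum near $x_2$, and the two adjacent branches coexist. The only other possible branch lies at smaller $x$ and has decreasing $T$, so by (\ref{Maxwell}) it has larger $G$.

\emph{Hyperbolic black holes thus have a first order transition for some $\Lambda$ if and only if $D\geq6$ and $c>c_{\min}$.} The transition appears above the critical value of $P_A$. An explicit critical point in $D=6$ is $x=2$, $c=22$, $b=207/8$.

\section{Critical exponents of spherical black holes}

Let $t=T/T_c-1$ and $\chi=-(\partial V/\partial P)_T$. The exponents are defined by
\begin{equation}
C_V\sim|t|^{-\alpha},\qquad |\Delta V|\sim|t|^{\beta},\qquad \chi\sim|t|^{-\gamma},\qquad |P-P_c|\sim|V-V_c|^{\delta}.
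\end{equation}
Here $\alpha$ and $\gamma$ refer to the one-phase part of the isochore $V=V_c$, $\beta$ to the coexistence curve, and $\delta$ to the critical isotherm. As usual, a quantity that stays bounded is assigned the exponent $0$. We write $\alpha'$ and $\gamma'$ for the exponents in either phase along the coexistence curve. With subscripts for derivatives in the variables $(S,P)$, the first law gives
\begin{equation}
V_S=T_P,\qquad V_P=E_{PP},\qquad \chi=\frac{T_P^2}{T_S}-E_{PP},\qquad C_V=\frac{TE_{PP}}{T_SE_{PP}-T_P^2}. \label{resp}
\end{equation}

Let $\sigma(r_h)$ and $p(P)$ be increasing analytic coordinates that vanish at the critical point. Give $\sigma$ weight one and $p$ weight two. Then
\begin{equation}
t=Rp+a\sigma^3+\mu p\sigma+a_4\sigma^4+a_2p\sigma^2+a_0p^2+O_5,\qquad a>0, \label{exp}
\end{equation}
where $O_5$ contains the terms of weight at least five. If $\mu\neq0$, two phases coexist for small $\mu p<0$. Appendix~\ref{A} shows that
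\begin{equation}
\sigma_{l,s}=\pm\sqrt{-\mu p/a}+O(p),\qquad t_{\rm co}=Rp+\Gamma p^2+O(|p|^{5/2}), \label{co}
\end{equation}
where the expansion of $t_{\rm co}$ may be differentiated and
\begin{equation}
\Gamma=a_0-\frac{\mu a_2}{3a}+\frac{\mu^2a_4}{5a^2}-\frac{2\ell\mu^2}{15a},\qquad \ell=\partial_\sigma\ln(\partial_\sigma S)\big|_c . \label{Gamma}
\end{equation}
The Clapeyron equation $\Delta V=\Delta S\,dT_{\rm co}/dP$ then yields
\begin{equation}
\Delta V\sim|p|^{1/2}\big[R+2\Gamma p+O(|p|^{3/2})\big]. \label{Clap}
\end{equation}
The first three subsections use the graviton temperature.

\subsection{Mean field exponents and their only two exceptions}

Suppose that $R\neq0$ and $\mu\neq0$. Then $C_V$ is bounded by (\ref{resp}), and $\beta=1/2$ by (\ref{co}) and (\ref{Clap}). On the isochore $\sigma=O(p)$, so $T_S\sim p\sim t$ and $\gamma=1$. On the critical isotherm $p\sim\sigma^3$ and $V-V_c\sim\sigma$, so $\delta=3$. These are the mean field values. It remains to find where $R$ or $\mu$ vanishes.

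For $P_A$, Eq.~(\ref{B}) gives $\mu>0$. From (\ref{T}), (\ref{curve}) and (\ref{Tc}),
\begin{equation}
R\propto b\,\partial_b\ln T=\frac{2bx}{w}-1=\frac{s(x)}{8n(1+x)^2},\qquad s(x)=(4n-3)x^2-2x-(4n+3). \label{RA}
\end{equation}
So $R$ vanishes at exactly one point of the critical curve,
\begin{equation}
x_s=\frac{1+\sqrt{16n^2-8}}{4n-3}. \label{xs}
\end{equation}

For $P_B$, Eqs.~(\ref{B}), (\ref{bl}) and (\ref{dl}) give $\mu\propto K(x)$, which vanishes only at the isolated critical point. At fixed $r_h$, $q$ and $\Lambda$,
\begin{equation}
R\propto\Pi\,\partial_\Pi\ln T=\frac1{1+x}+\frac xw-\frac1{2b}=\frac1{1+x}\Big[1+\frac{xU_1}{(1+x)U_2}\,\frac{s(x)}{16(n-1)}\Big].
\end{equation}
Comparing coefficients shows that $0<xU_1<(1+x)U_2$. Also $s>-(4n+4)>-16(n-1)$. Hence $R>0$ on the whole curve. For each pressure there is thus exactly one exceptional point on the critical curve.

\subsection{The isolated critical point}

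Take $P=P_B$ and $\lambda=\lambda_1$. The minimum of $\lambda_*$ and the maximum of $\mathcal B$ are both nondegenerate. Therefore
\begin{equation}
T_S\sim\big[b-b_*(c)\big]+\big[b_*(c)-\mathcal B(x)\big]\sim p^2+\big[x-x_*(c)\big]^2\sim p^2+\sigma^2 ,
\end{equation}
where each $\sim$ means that the ratio lies between two positive constants. Since $R\neq0$, the isochore still has $\sigma=O(p)$ and $t\sim p$. Hence $\chi\sim t^{-2}$ on both sides of $T_c$. The arguments for $\alpha$ and $\delta$ are unchanged, and
\begin{equation}
\alpha=0,\qquad\gamma=2,\qquad\delta=3 .
\end{equation}
These values agree with those at the isolated critical point of Lovelock gravity~\cite{Lovelock}, which requires $D\geq7$ and a hyperbolic horizon. Two coexistence lines meet at that point. Here there is no coexistence line, so $\beta$ is undefined.

\subsection{A critical point with $\beta=3/4$}

Take $P=P_A$ and $c=c_*(x_s)$. In four dimensions the critical point is
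\begin{equation}
\Pi q^2=\frac{8(9\sqrt{14}-23)}{55},\qquad \Pi r_c^2=\frac{1+2\sqrt{14}}{5},\qquad P_c=\frac{2\sqrt{14}-7}{88\pi}\,\Pi .
\end{equation}
Now $R=0$, so the coexistence curve reaches the critical point with $dT_{\rm co}/dP=0$. We prove in appendix~\ref{Bapp} that $\Gamma<0$ for every $n\geq2$. Equations (\ref{co}) and (\ref{Clap}) give $t_{\rm co}\sim-p^2$ and
\begin{equation}
\Delta r_h\sim|t|^{1/4},\qquad \Delta V\sim|t|^{3/4}.
\end{equation}
\emph{Thus $\beta=3/4$ in every dimension $D\geq4$.}

The remaining exponents involve $E_{PP}$. In four dimensions (\ref{E}) gives
\begin{equation}
\partial_b^2E=-\frac1{b^3}\int_{r_h}^\infty\frac{(1-c/x)^2}{1+x}\,dr<0, \label{Ebb}
\end{equation}
so $E_{PP}<0$. Since $V_S=T_P$ vanishes at the critical point,
\begin{equation}
V-V_c=E_{PP}(P-P_c)+\tfrac12T_{SP}(S-S_c)^2+O_3,\qquad T_{SP}>0. \label{V}
\end{equation}

On the isochore, (\ref{V}) makes $p$ a positive multiple of $\sigma^2$ to leading order. This curve lies in the one-phase region, and $t\sim\sigma^3$ on it. On the coexistence curve, $t\sim-\sigma^4$ instead. On both curves $T_P\sim\sigma$, and $T_S\propto3a\sigma^2+\mu p$ is a positive multiple of $\sigma^2$ to leading order. By (\ref{resp}), $\chi$ has a finite positive limit and $C_V\sim\sigma^{-2}$.

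On the critical isotherm with $p>0$, Eq.~(\ref{exp}) gives $\sigma=O(p)$, and the first term of (\ref{V}) dominates. For $p<0$ the isotherm lies above $t_{\rm co}$, so the equilibrium state is the large black hole with $\sigma\simeq\sqrt{-\mu p/a}$. Both terms of (\ref{V}) are then positive and of order $|p|$. So $|V-V_c|\sim|p|$ on both sides. Altogether,
\begin{equation}
\alpha=\frac23,\qquad \beta=\frac34,\qquad \gamma=0,\qquad \delta=1,\qquad\qquad \alpha'=\frac12,\qquad\gamma'=0 . \label{main}
\end{equation}
The exponents along the coexistence curve obey the scaling laws
\begin{equation}
\alpha'+2\beta+\gamma'=2,\qquad \alpha'+\beta(1+\delta)=2,\qquad \gamma'=\beta(\delta-1).
\end{equation}
However $\alpha\neq\alpha'$, and the exponents on the isochore give $\alpha+2\beta+\gamma=13/6$.

For $D>4$ the integral corresponding to (\ref{Ebb}) needs a subtraction, so $E_{PP}$ depends on the choice of the zero of energy. The derivation of (\ref{main}) applies to any choice with $E_{PP}<0$. The result $\beta=3/4$ does not depend on this choice.

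\subsection{The exponent $\beta=3/4$ with the Hawking temperature}

The same effect occurs with the temperature $T_H$ and the pressure $P_B$ of Ref.~\cite{Hu}. Put $\sigma=r_h/r_c-1$, $p=u/u_c-1$ and $\varrho=(2n-1)/4n$, and let $\Pi_c=\Lambda+u_c$. Then (\ref{T}) and (\ref{critH}) give
\begin{equation}
\frac{T_H}{T_{Hc}}=\Big[1-\frac{\Lambda}{\Pi_c}\frac{p}{1+p}\Big]\Big[\frac{2n-1}{4(n-1)(1+\sigma)}+\varrho(1+p)(1+\sigma)-\frac{(1+\sigma)^{1-2n}}{4n(n-1)}\Big].
\end{equation}
Hence $\mu=\varrho$ and $R=\varrho-\Lambda/\Pi_c$. So $\beta=1/2$ unless
\begin{equation}
\Lambda=\frac{2n-1}{2n+1}\,u_c , \label{LH}
\end{equation}
which in four dimensions reads $\Lambda q^2=4/5$. At this value the two branches of $P(r_h,T)$ found in Ref.~\cite{Hu} meet at the critical point. The remaining coefficients are then
\begin{equation}
a=\frac{2n-1}{6},\qquad a_4=-\frac{(2n-1)(2n+5)}{24},\qquad a_2=0,\qquad a_0=\varrho(1-\varrho).
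\end{equation}
Moreover $\partial_\sigma S_H\propto Zr_h^{n-1}\propto T_Hr_h^n/(1+x)$, so $\ell=n-2x/(1+x)<n$. Equation (\ref{Gamma}) gives
\begin{equation}
\Gamma=\frac{\varrho^2\,(14n-5-8\ell)}{10(2n-1)}>0 .
\end{equation}
The phases now coexist above $T_{Hc}$, and $|\Delta V_H|\sim t^{3/4}$ in every dimension. The specific volume $2r_h$, which is the order parameter in Ref.~\cite{Hu}, has a jump of order $t^{1/4}$.

\section{Conclusion and discussion}

We have determined the fixed-charge phase structure of the AdS black holes (\ref{sol}) in all dimensions. The critical points are given by (\ref{critH}) for the Hawking temperature and by (\ref{curve}) for the graviton temperature. Generic critical points have mean field exponents. The same family of solutions also contains an isolated critical point with $\gamma=2$ and critical points with $\beta=3/4$, already in four dimensions and with a spherical horizon.

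It remains to check that the scalar field is real at these points. By (\ref{sol}),
\begin{equation}
\frac\eta4(\nabla\phi)^2=\frac{(b-1)x^n-c}{x^{n-1}(k+x)}
\end{equation}
at every radius. For $\eta<0$, the choice made in Ref.~\cite{Hu}, the field is real outside the horizon exactly when $b\leq1$. This condition does not involve $r_h$, so our phase diagrams apply unchanged wherever $\Pi+\Lambda\geq0$. For $\eta>0$ the field is real exactly when $Z(r_h)\geq1$. The cases of interest are as follows.
\begin{enumerate}
\item In four dimensions the critical point (\ref{critH}) has $P_A>0$ and $b<1$ for $2/3<\Pi q^2<4/3$.
\item At the isolated point, (\ref{curve}) and $K=0$ give $b=1-(12x-x^2-3)/[4nx(x+7)]$. This is less than $1$, since $1/2<x_1<1$.
\item The point (\ref{xs}) has $1/2<b<1$ by appendix~\ref{Bapp}, so its pressure is also positive. The point (\ref{LH}) has $b=(2n+1)/8n<1$.
\item Hyperbolic critical points have $Z-1=[(4n-1)x^2-2x-4n+7]/(-U_1)>0$, so they are realized for $\eta>0$.
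\end{enumerate}
All these inequalities are strict, so the scalar is real in a full neighbourhood of each point.

The results have three limitations. First, the new exponents do not come from fluctuations. The function $E(S,P)$ is analytic, and $\beta=3/4$ arises because the coexistence curve ends parallel to the pressure axis. Griffiths and Wheeler~\cite{GW} described this kind of change of exponents for fluid mixtures, for example at a critical azeotrope. It cannot happen for RN-AdS black holes, whose volume increases strictly with the entropy.

Second, we have normalized time by $N\to1$, as in Refs.~\cite{Feng2,Hu}. A different normalization, such as $N=Z$ in Ref.~\cite{Stetsko2}, multiplies $E$ and $T$ by a common function of the couplings. This leaves the critical radii, the critical pressures and the classification of section III unchanged. It can move or remove the points with $R=0$.

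Third, we have compared equilibrium states only within the family (\ref{sol}), and we make no claim about dynamical stability. Neutral black holes of this type are known to have ghost or gradient instabilities near the horizon~\cite{MTT}. It would be interesting to find a dynamically stable black hole with the exponents (\ref{main}).

\appendix

\section{Maxwell construction to second order}\label{A}

We carry the standard Landau expansion~\cite{KM,Majhi} one order further. Assume $\mu\neq0$ in (\ref{exp}), and put
\begin{equation}
p=-\frac{a\varepsilon^2}{\mu},\qquad \sigma=\varepsilon y,\qquad t_{\rm co}=Rp+a\varepsilon^3\tau .
\end{equation}
Then
\begin{equation}
\frac{t-t_{\rm co}}{a\varepsilon^3}=y^3-y-\tau+\varepsilon W(y)+O(\varepsilon^2),\qquad W=\frac{a_4}{a}y^4-\frac{a_2}{\mu}y^2+\frac{aa_0}{\mu^2}, \label{scaled}
\end{equation}
and $dS\propto[1+\varepsilon\ell y+O(\varepsilon^2)]dy$. Both expressions are analytic in $\varepsilon$.

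Coexistence means that (\ref{scaled}) vanishes at $y_s$ and $y_l$, and that its integral against $dS$ between them vanishes. At $\varepsilon=0$ these three equations are solved by $(y_s,y_l,\tau)=(-1,1,0)$, with Jacobian determinant $-8$. The implicit function theorem gives a solution analytic in $\varepsilon$. By section III the transition is unique, so this solution describes it.

The shifts of the end points do not contribute to the integral at first order, because the integrand vanishes there. Hence
\begin{equation}
\tau=\frac\varepsilon2\int_{-1}^1\big[W+\ell(y^4-y^2)\big]dy+O(\varepsilon^2)
=\varepsilon\Big[\frac{a_4}{5a}-\frac{a_2}{3\mu}+\frac{aa_0}{\mu^2}-\frac{2\ell}{15}\Big]+O(\varepsilon^2).
\end{equation}
With $\varepsilon^4=\mu^2p^2/a^2$ this gives (\ref{co}) and (\ref{Gamma}). Analyticity in $\varepsilon$ justifies differentiating the remainder.

As a check, the four-dimensional RN-AdS black hole has $R=\mu=3/8$, $a=1/2$, $a_4=-9/8$, $a_2=a_0=0$ and $\ell=1$, for $\sigma=r_h/r_c-1$ and $p=P/P_c-1$. Then $\Gamma=-21/128$. This agrees with the exact coexistence curve $(1+t)^2=(1+p)(3-\sqrt{1+p})/2$~\cite{Spallucci}.

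\section{Proof that $\Gamma<0$ at $x=x_s$}\label{Bapp}

Take $\sigma=\ln(x/x_s)$ and $p=\ln(b/b_*)$, so that $\ell=n/2$. Let $\hat w=1-cx^{1-n}$ and $z=\ln(bx/\hat w)$. By (\ref{RA}), $R=0$ means $bx=\hat w$, so $z=0$ at the critical point. Up to a constant, (\ref{T}) gives
\begin{equation}
\ln T=L+2\ln\cosh\frac z2=L+\frac{z^2}4-\frac{z^4}{96}+O(z^6),\qquad L=\ln\frac{\sqrt x\,\hat w}{1+x}. \label{lnT}
\end{equation}
Since $R=0$, the functions $t$ and $\ln(T/T_c)$ agree through weight five.

Let primes denote $\partial_\sigma$, and define $\theta=(x-1)/[2(x+1)]$ and $J=\hat w'/\hat w$. Then
\begin{equation}
L'=J-\theta,\qquad z'=1-J,\qquad \partial_pz=1,\qquad \theta'=\tfrac14-\theta^2,\qquad J'=-J(n-1+J). \label{odes}
\end{equation}
In what follows all quantities are evaluated at the critical point. There $T'=0$ gives $J=\theta$, and $s(x_s)=0$ becomes
\begin{equation}
\theta^2-2n\theta+\tfrac12=0,\qquad 0<\theta=n-\sqrt{n^2-\tfrac12}<\tfrac2{15}. \label{theta}
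\end{equation}
From $J=\theta$ we obtain $\hat w=(n-1)/(n-1+\theta)$, and therefore
\begin{equation}
b=\frac{n-1}{n-1+\theta}\,\frac{1-2\theta}{1+2\theta},\qquad \frac12<\frac{15}{17}\cdot\frac{11}{19}<b<1 .
\end{equation}

Introduce the positive numbers $\vartheta=\frac14-\theta^2$, $j=\theta(n-1+\theta)$ and $m=n-1+2\theta$. Differentiating (\ref{odes}) gives
\begin{gather}
z'=1-\theta,\qquad z''=j,\qquad z'''=-jm,\nonumber\\
L'''=2\theta\vartheta+jm,\qquad L''''=2\vartheta^2-4\theta^2\vartheta-jm^2-2j^2 .
\end{gather}
From (\ref{lnT}) we read off $\mu=(1-\theta)/2$, $a_2=j/4$ and $a_0=1/4$, together with
\begin{align}
6a&=L'''+\tfrac32z'z''=\frac n4-\frac18+\frac\theta2-\frac{\theta^2}4-\frac{\theta^3}2,\label{a3}\\
24a_4&=L''''+2z'z'''+\tfrac32(z'')^2-\tfrac14(z')^4\nonumber\\
&=2\vartheta^2-\tfrac14(1-\theta)^4-4\theta^2\vartheta-jm^2-\tfrac12j^2-2(1-\theta)jm .
\end{align}
Equation (\ref{theta}) was used to simplify (\ref{a3}). The bound on $\theta$ gives $0<a<n/24$ and $24a_4<\frac18-\frac14(13/15)^4<0$. The second and third terms of (\ref{Gamma}) are thus negative, and
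\begin{equation}
\Gamma<\frac14-\frac{n\mu^2}{15a}<\frac14-\frac25(1-\theta)^2<\frac14-\frac25\Big(\frac{13}{15}\Big)^2<0 .
\end{equation}

\end{document}
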